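\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\As}{A_{\mathrm{slack}}}
\newcommand{\Af}{A_{\mathrm{floor}}}

\title{\textbf{Launch Probabilities and Convexity: A Short Proof of the Optimal Contracts for Noisy Experimentation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm can reward an engineer for an A/B test with a bonus for each launch and a share of the value launched. Liu, Liu, Si, and Zheng (2026) determine which combination of the two guarantees the firm the largest fraction of its full-information profit when the engineer is privately informed and has limited liability. We give a short, self-contained proof of their full classification. Once the engineer's information is indexed by the probability of launch, total surplus and the engineer's payoff are both convex. With a pessimistic default, the guarantee can then be read off a tangent line. With an optimistic default, the problem reduces to one strictly increasing function of the value share. Two values of this function give the tight, intermediate, and loose liability regimes, together with the order of the thresholds that separate them.
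\end{abstract}

\section{Introduction}

Firms that screen product changes with A/B tests sometimes launch a harmful change by mistake. If the engineer who proposed it can be charged only a limited amount, he may want to run tests that destroy value. \citet{llsz}, henceforth LLSZ, ask how such an engineer should be paid. Their contracts combine a launch bonus with a value share, and they judge a contract by the fraction of full-information profit that it secures whatever the engineer knows.

Their main result, stated as their Theorems 1 and 2, classifies the optimal contracts. When the feature's default quality is low, one instrument is enough and the liability cap is irrelevant. When it is high, the cap decides whether efficient testing is impossible, requires both instruments, or requires pure value sharing. We prove both theorems at full strength, including uniqueness and all boundary cases, using only elementary facts about convex functions of one variable.

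The proof is simpler than the original in three places.

First, we index the agent's information by a launch probability. As functions of quality, the payoffs are neither convex nor concave, and LLSZ find their shapes from the sign changes of Gaussian second derivatives (their Lemmas A.1 and A.2). As a function of launch probability, surplus is strictly convex, and the agent's payoff is the maximum of a convex function and an affine one. Neither shape analysis is then needed.

Second, the agent's worst-case share of surplus comes from the fact that the chord slopes of a convex function are monotone. This replaces the representation of that share as a ratio of weighted integrals in their Propositions 1 and A.2.

Third, we solve the two indifference conditions of the high-default case for all caps at once. LLSZ consider three patterns in which the liability floor can bind, solve a linear system for each, and check when each solution is consistent with its pattern. Along the way they sign a determinant, interpolate in the cap, and prove a separate inequality to order the two cap thresholds. We observe that the difference of the two conditions makes the bonus a nondecreasing function of the share. What is left is one equation $F(\alpha)=c$ with $F$ strictly increasing, and the thresholds are read off at the two kinks of $F$.

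The same formulas recover LLSZ's explicit conditions for a positive guarantee and their Theorem 3 on small agent costs. We do not treat their extensions to profitability thresholds and to general quality distributions.

Section~\ref{sec:lit} discusses earlier work and what we borrow from it. Section~\ref{sec:model} sets out the model and the change of variable. Section~\ref{sec:main} states the classification, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:proofs} contains the complete proofs.

\section{Related Literature}\label{sec:lit}

\subsection{Contract Theory and Mechanism Design}

The model and the classification are due to LLSZ, and theirs is the only earlier proof that we know. We keep three of their short arguments and write them out in full: the computation of the benchmark (Lemma~\ref{lem:bench}), the link between positive guarantees and efficient testing (Lemma~\ref{lem:guar}), and the comparison of instruments that ends the proof of Theorem~\ref{thm:pess}. The increasing function $H$ of Lemma~\ref{lem:convex} also appears in their paper, as a factor of marginal surplus. Here it is the whole derivative of surplus in the new variable. For background, see \citet{sappington} and \citet{innes} on limited liability, \citet{carroll} on worst-case contracting, and \citet{hjl} on the ratio criterion.

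The change of variable is borrowed from auction theory. \citet{br} showed that the virtual value of \citet{myerson} is the derivative of revenue with respect to the probability of sale, so that an increasing virtual value means a concave revenue curve; see also \citet[Chapter 3]{hartline}. We use the procurement version of this idea, in which $H$ plays the part of a virtual cost. \citet{bb} survey the use of log-concavity to obtain such monotonicity. Our contribution is to apply this device to the payoffs under a liability floor and to reduce the indifference conditions to one monotone equation.

\subsection{A/B Tests}

\citet{bates} and \citet{shi} design statistical tests for an agent who chooses whether to pay for a trial. Within firms, \citet{kessler} shows that scoring teams on raw estimates rewards sampling noise, and \citet{soumalias} study sample splitting and shrinkage as remedies for a related distortion. These papers work with different instruments and objectives, and we use none of their results.

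\section{Model and Assumptions}\label{sec:model}

\subsection{Baseline Model}

We recall the model of LLSZ. A feature has quality $\theta=\theta_1$ with probability $p\in(0,1)$ and quality $\theta=\theta_0$ otherwise. Only the agent knows the alternative value $\theta_1\in\mathbb R$. The default value $\theta_0$ and all other parameters are public. A test costs the agent $c>0$ and the principal $\kappa>0$, and we put $K=c+\kappa$. A tested feature of quality $\theta$ launches with probability
\[
G(\theta)=\Phi\Big(\frac{\theta-\Delta}{s}\Big),
\]
where $\Phi$ is the standard normal distribution function, $s>0$ is the noise level, and $\Delta$ is a fixed launch threshold.

A \emph{contract} $w=(\alpha,\beta)\in[0,\infty)^2$ consists of a value share $\alpha$ and a launch bonus $\beta$. It pays $\beta+\max\{\alpha\theta,-r\}$ after a launch and nothing otherwise, where $r>0$ is the liability cap. A test yields total surplus and agent's payoff
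\[
V_S(\theta_1)=\mathbb E\big[\theta\,G(\theta)\big]-K,\qquad
V_A(\theta_1;w)=\mathbb E\big[(\beta+\max\{\alpha\theta,-r\})\,G(\theta)\big]-c.
\]
The agent tests exactly when $V_A\ge0$, so the principal earns
\[
U_P(\theta_1;w)=(V_S-V_A)\,\mathbb I\{V_A\ge0\}.
\]
Like LLSZ, we assume that $V_S$ is negative somewhere.

\subsection{Full-Information Benchmark}

A principal who knew $\theta_1$ would earn $\overline U_P(\theta_1)=\max_wU_P(\theta_1;w)$.

\begin{lemma}[Benchmark]\label{lem:bench}
$\overline U_P=\max\{V_S,0\}$.
\end{lemma}

\subsection{Efficient Experimentation and Launch Probabilities}

Let
\[
x=pG(\theta_1),\qquad q=(1-p)G(\theta_0)
\]
be the probabilities that a test ends in a launch of the alternative and of the default. The map $\theta_1\mapsto x$ is an increasing bijection from $\mathbb R$ onto $(0,p)$. Write $\theta(x)$ for its inverse and put $R(x)=x\,\theta(x)$. In terms of $x$, the payoffs $V_S$ and $V_A$ are
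\begin{align}
S(x)&=R(x)+q\theta_0-K,\label{eq:S}\\
A(x)&=\beta x+\max\{\alpha R(x),-rx\}+q\big(\beta+\max\{\alpha\theta_0,-r\}\big)-c.\label{eq:A}
\end{align}
The default is \emph{pessimistic} if $q\theta_0\le K$ and \emph{optimistic} if $q\theta_0>K$.\footnote{LLSZ write these conditions as $\theta_0\le\overline\theta_0$ and $\theta_0>\overline\theta_0$, where $(1-p)\overline\theta_0G(\overline\theta_0)=K$. The two forms agree because $\theta G(\theta)$ is negative for $\theta<0$ and strictly increasing for $\theta\ge0$.} We call the zeros of $S$ \emph{cutoffs}.

\begin{lemma}[Convexity]\label{lem:convex}
The function $H(\theta)=\theta+G(\theta)/G'(\theta)$ is strictly increasing, and $S'(x)=H(\theta(x))$. Hence $S$ is strictly convex, and $A$ is convex for every contract. Moreover:
\begin{enumerate}
\item With a pessimistic default there is one cutoff $x_s$. Surplus is negative to its left and positive to its right, and $\theta_s:=\theta(x_s)\ge0$.
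\item With an optimistic default there are two cutoffs $x_1<x_2$. Surplus is negative between them and positive outside $[x_1,x_2]$, and $\theta_{si}:=\theta(x_i)<0$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\subsection{Uniform Profit Guarantees}

\begin{definition}[Guarantee]
A contract $w$ \emph{guarantees} $\lambda\in[0,1]$ if $U_P(\theta_1;w)\ge\lambda\overline U_P(\theta_1)$ for all $\theta_1$. Let $\lambda^*$ be the supremum of the fractions that contracts can guarantee. The \emph{optimal} contracts are those that guarantee $\lambda^*$.
\end{definition}

A contract is \emph{protected} if $U_P\ge0$ everywhere, which is the same as guaranteeing $0$. The null contract $(0,0)$ induces no test and so is protected. Thus $\lambda^*$ is well defined, and when $\lambda^*=0$ the optimal contracts are the protected ones. A contract is \emph{implementing} if $\{A\ge0\}=\{S\ge0\}$. The agent's worst-case share of surplus is
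\[
\sigma(w)=\sup_{x:\,S(x)>0}\frac{A(x)}{S(x)}.
\]

\begin{lemma}[Positive guarantees]\label{lem:guar}
Under an implementing contract, $A$ vanishes at every cutoff. A contract $w$ guarantees $\lambda\in(0,1]$ if and only if it is implementing and $\sigma(w)\le1-\lambda$.
\end{lemma}

\section{Robust Optimal Contracts}\label{sec:main}

\subsection{Pessimistic Default: One Tangent Line}\label{sec:pess}

Let $Q=x_s+q$ be the total launch probability at the cutoff. The pure launch bonus $w_B=(0,\beta_B)$ and proportional sharing $w_V=(\alpha_V,0)$ are defined by
\[
\beta_B=c/Q,\qquad \alpha_V=c/K.
\]
LLSZ compare them through the slopes of $V_A$ at $\theta_s$, which are
\[
M_B=pG'(\theta_s)\,\beta_B,\qquad M_V=pG'(\theta_s)H(\theta_s)\,\alpha_V.
\]

\begin{theorem}[Pessimistic default; LLSZ, Theorem 1]\label{thm:pess}
Let the default be pessimistic. Then $\lambda^*>0$, and the set of optimal contracts does not depend on $r$.
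\begin{enumerate}
\item If $\theta_s\ge\theta_0$, this set is $\{w_B\}$.
\item If $\theta_s<\theta_0$, it is $\{w_B\}$ when $M_B<M_V$, it is $\{w_V\}$ when $M_B>M_V$, and it is the segment from $w_B$ to $w_V$ when $M_B=M_V$.
\end{enumerate}
If $w_B$ is optimal, then $\lambda^*=1-\beta_B/H(\theta_s)$. If $w_V$ is optimal, then $\lambda^*=\kappa/K$.
\end{theorem}

To the right of the cutoff, an implementing contract gives the agent $\alpha S(x)+\beta(x-x_s)$. Since $S$ lies above its tangent at $x_s$, his worst-case share is $\alpha+\beta/H(\theta_s)$, a linear function of the contract. Minimizing it gives one formula for all the cases of the theorem:
\[
\lambda^*=1-\frac{c}{\max\{K,\;QH(\theta_s)\}}.
\]

\subsection{Optimistic Default: One Monotone Equation}\label{sec:opt}

An implementing contract must now satisfy $A(x_1)=A(x_2)=0$. The outcome depends on where the cap lies relative to
\[
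\underline r=\frac{c\,|\theta_{s2}|}{q\,(\theta_0+|\theta_{s2}|)},\qquad
\overline r=\frac{c\,|\theta_{s1}|}{K}.
\]

\begin{theorem}[Optimistic default; LLSZ, Theorem 2]\label{thm:opt}
Let the default be optimistic. Then $0<\underline r<\overline r$, and exactly one contract $w^*=(\alpha^*,\beta^*)$ satisfies $A(x_1)=A(x_2)=0$.
\begin{itemize}
\item \emph{Tight cap.} If $r\le\underline r$, there is no implementing contract, and $\lambda^*=0$.
\item \emph{Intermediate cap.} If $\underline r<r<\overline r$, the only implementing contract is $w^*$, and it has $\alpha^*>0$ and $0<\beta^*<r$.
\item \emph{Loose cap.} If $r\ge\overline r$, the only implementing contract is $w^*=(\alpha_V,0)$.
\end{itemize}
Whenever $r>\underline r$, we have $\lambda^*=\max\{0,\,1-\sigma(w^*)\}$. The set of optimal contracts is $\{w^*\}$ if $\lambda^*>0$, and is the set of protected contracts if $\lambda^*=0$.
\end{theorem}

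The two cutoffs produce the same expected launched value, so without a floor the value share would pay the same at both. The floor raises pay at least as much at the lower cutoff as at the upper one. The bonus, which is paid more often at the upper cutoff, has to make up the difference. As the share grows, the required bonus stays at $0$, then rises linearly, and then stays at $r$. These three pieces are the loose, intermediate, and tight regimes.

\paragraph{Explicit rents and small agent costs.}
The next statement is not needed for the classification. It records what the same formulas say about $\sigma(w^*)$. Put $h_i=H(\theta_{si})=S'(x_i)$, so that $h_1<0<h_2$ by strict convexity.

\begin{proposition}[The agent's worst-case share]\label{prop:rent}
Let the default be optimistic. With an intermediate cap,
\[
\sigma(w^*)=\max\Big\{\frac{r-\beta^*}{|h_1|},\;\alpha^*+\frac{\beta^*}{h_2}\Big\}.
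\]
With a loose cap,
\[
\sigma(w^*)=\alpha_V+\sup_{\theta_1<-r/\alpha_V}\frac{pG(\theta_1)(-r-\alpha_V\theta_1)}{V_S(\theta_1)}.
\]
In both cases $\sigma(w^*)\le Mc/K$, where $M=\max\{|\theta_{s1}|/|h_1|,\;1+|\theta_{s1}|/h_2\}$.
\end{proposition}

Requiring $\sigma(w^*)<1$ gives the two positivity conditions in Proposition A.2 of LLSZ. The last bound gives their Theorem 3, with their constant. Indeed, $M$ depends only on $(\Delta,p,\theta_0,s,K)$. For $\lambda\in(0,1)$, $c<(1-\lambda)K/M$, and any $r>\underline r$, the contract $w^*$ therefore guarantees $\lambda$ and is the only optimal contract.

\section{Conclusion}\label{sec:concl}

The classification of LLSZ rests on two facts: launched value is convex in the launch probability, and the bonus that equalizes pay at two cutoffs is nondecreasing in the share. Table~\ref{tab:compare} shows which steps of the original proof these facts replace.

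Normality enters our argument only in the first paragraph of the proof of Lemma~\ref{lem:convex}. All the results therefore hold for any continuously differentiable distribution function $G$ such that $G'>0$, $H$ is strictly increasing, and $\theta G(\theta)\to0$ as $\theta\to-\infty$. The last two conditions are automatic if $G$ is log-concave, since then $G/G'$ is nondecreasing and $G(\theta)\le G(0)e^{\theta G'(0)/G(0)}$. Logistic and Laplace noise are examples.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Step & LLSZ & This paper\\
\midrule
Shapes of the payoffs & Two second-derivative analyses & Convexity of $R$\\
Worst-case share & Ratios of weighted integrals & Chord slopes\\
Two indifference conditions & Three systems and consistency checks & $F(\alpha)=c$\\
Order of the cap thresholds & Separate algebraic inequality & Monotonicity of $F$\\
\bottomrule
\end{tabular}
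\caption{The steps at which the two proofs differ.}\label{tab:compare}
\end{table}

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
An agent who tests has $V_A\ge0$, so $U_P\le\max\{V_S,0\}$. The null contract gives $U_P=0$. The contract $(0,c/(x+q))$ gives $V_A=0$ and hence $U_P=V_S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $\phi=\Phi'$. Writing $\Phi(z)=\int_0^\infty\phi(z-u)\,du$ gives the standard identity $\Phi(z)/\phi(z)=\int_0^\infty e^{zu-u^2/2}\,du$. This ratio increases with $z$, so $H$ is strictly increasing. It is bounded for $z\le0$, so $\theta G(\theta)\to0$ as $\theta\to-\infty$.

Differentiating $R(pG(\theta))=p\theta G(\theta)$ gives $R'(x)=H(\theta(x))$. So $R$ and $S$ are strictly convex, and $A$ is convex by \eqref{eq:A}. Also $S(0+)=q\theta_0-K$ and $S(p-)=\infty$.

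If $q\theta_0\le K$, then $S\le R$. Thus $S$ is negative where $\theta(x)<0$, and it increases strictly from a nonpositive value to infinity where $\theta(x)\ge0$. This is part 1. If $q\theta_0>K$, the strictly convex function $S$ is positive near both ends of $(0,p)$ and negative somewhere. This gives the sign pattern in part 2, and $x_i\theta_{si}=K-q\theta_0<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guar}]
Let $w$ be implementing. Since $S$ changes sign at each cutoff and $A$ is continuous, $A$ vanishes there. Hence $U_P=\overline U_P=0$ on $\{S\le0\}$, while $U_P/\overline U_P=1-A/S$ on $\{S>0\}$. So $w$ guarantees $\lambda$ exactly when $\sigma(w)\le1-\lambda$.

It remains to show that a contract guaranteeing $\lambda>0$ is implementing. On $\{S>0\}$ we have $U_P>0$ and so $A\ge0$, which extends to the cutoffs by continuity. On $\{S<0\}$ we must have $A<0$, since otherwise $U_P=S-A<0$.
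\end{proof}

\subsection{Proofs for Section~\ref{sec:pess}}

\begin{proof}[Proof of Theorem~\ref{thm:pess}]
Put $h=H(\theta_s)$, so that $h>\theta_s\ge0$. An implementing contract satisfies $A(x_s)=0$, that is,
\begin{equation}\label{eq:one}
x_s(\beta+\alpha\theta_s)+q\big(\beta+\max\{\alpha\theta_0,-r\}\big)=c.
\end{equation}
Conversely, let $w$ satisfy \eqref{eq:one}. Then $w\ne(0,0)$, and subtracting $A(x_s)=0$ from \eqref{eq:A} gives
\[
A(x)=\beta(x-x_s)+\max\{\alpha S(x),\;-rx-\alpha x_s\theta_s\}.
\]
The second entry of the maximum is always negative. Hence $A(x)<0$ for $x<x_s$, and $A(x)=\alpha S(x)+\beta(x-x_s)\ge0$ for $x\ge x_s$. So $w$ is implementing. By convexity, the chord slope $S(x)/(x-x_s)$ decreases to $h$ as $x\downarrow x_s$, and therefore
\[
\sigma(w)=\alpha+\beta/h.
\]
We minimize this subject to \eqref{eq:one}, noting that $S(x_s)=0$ reads $x_s\theta_s+q\theta_0=K$.

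If $\theta_s\ge\theta_0$, then $K\le Q\theta_s<Qh$, and \eqref{eq:one} gives
\[
c\le Q(\beta+\alpha\theta_s)\le Qh\,\sigma(w).
\]
Equality holds throughout exactly when $\alpha=0$. So the only minimizer is $w_B$, with value $c/(Qh)$.

If $\theta_s<\theta_0$, then $\theta_0>0$ and \eqref{eq:one} reads $K\alpha+Q\beta=c$. This is the segment from $w_B$ to $w_V$. The linear function $\sigma$ takes the values $\beta_B/h=c/(Qh)$ and $\alpha_V=c/K$ at its ends, and their ratio is $M_B/M_V$. So the minimizers are those listed in part 2.

In both cases the minimum is $c/\max\{K,Qh\}<1$. By Lemma~\ref{lem:guar}, $\lambda^*$ is one minus this number and the optimal contracts are the minimizers. Their description does not involve $r$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:opt}}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Put $m=q\theta_0-K>0$. Then $R=S-m$, so $x_i|\theta_{si}|=m$. Since $\theta_0>0$, formula \eqref{eq:A} becomes
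\begin{equation}\label{eq:max}
A(x)=K\alpha+(x+q)\beta-c+\max\{\alpha S(x),\;\alpha m-rx\}.
\end{equation}

\emph{The indifference conditions.} Let $\alpha_i=rx_i/m=r/|\theta_{si}|$, so that $0<\alpha_1<\alpha_2$, and write $t^+=\max\{t,0\}$. By \eqref{eq:max}, the conditions $A(x_i)=0$ are
\[
K\alpha+(x_i+q)\beta+m(\alpha-\alpha_i)^+=c,\qquad i=1,2.
\]
Taking their difference, and then substituting in the second, gives the equivalent pair
\begin{align}
\beta&=b(\alpha):=r\,\frac{(\alpha-\alpha_1)^+-(\alpha-\alpha_2)^+}{\alpha_2-\alpha_1},\label{eq:b}\\
c&=F(\alpha):=K\alpha+(x_2+q)\,b(\alpha)+m(\alpha-\alpha_2)^+.\label{eq:F}
\end{align}
The function $b$ is $0$ up to $\alpha_1$, is $r$ from $\alpha_2$ on, and is affine in between. So $F$ is continuous and increases strictly from $0$ to $\infty$ on $[0,\infty)$. Hence there is exactly one solution $w^*$, and $\alpha^*>0$. Using $rx_2=m\alpha_2$ and $K+m=q\theta_0$, we find
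\[
F(\alpha_1)=K\alpha_1=c\,r/\overline r,\qquad
F(\alpha_2)=q(\theta_0\alpha_2+r)=c\,r/\underline r.
\]
Since $F$ is strictly increasing, $0<\underline r<\overline r$. Comparing these two values with $F(\alpha^*)=c$ gives
\[
\begin{array}{lll}
r\le\underline r: & \alpha^*\ge\alpha_2, & \beta^*=r;\\[2pt]
\underline r<r<\overline r:\quad & \alpha_1<\alpha^*<\alpha_2,\quad & 0<\beta^*<r;\\[2pt]
r\ge\overline r: & \alpha^*\le\alpha_1, & \beta^*=0\text{ and }\alpha^*=c/K.
\end{array}
\]

\emph{Implementation.} By Lemma~\ref{lem:guar}, no contract other than $w^*$ can be implementing. Under $w^*$, the two entries of the maximum in \eqref{eq:max} give $A=\max\{\As,\Af\}$, where $\As$ is strictly convex and $\Af$ is affine with slope $\beta^*-r$. Both are nonpositive at $x_1$ and $x_2$.

If $r>\underline r$, then $\Af$ is strictly decreasing, so both functions are negative on $(x_1,x_2)$. Outside this interval $A\ge0$, because $A$ is convex and vanishes at its ends. So $w^*$ is implementing.

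If $r\le\underline r$, then $\Af$ is constant, and $\alpha^*\ge\alpha_2$ gives $\Af(x_2)=A(x_2)=0$. So $A\ge0$ everywhere, and $w^*$ is not implementing.

\emph{Guarantees.} By Lemma~\ref{lem:guar}, a contract guarantees $\lambda>0$ exactly when $r>\underline r$, the contract is $w^*$, and $\lambda\le1-\sigma(w^*)$. The contracts that guarantee $0$ are the protected ones. This gives $\lambda^*$ and the optimal set in every case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rent}]
We keep the notation of the previous proof and take suprema over $\{S>0\}$. Monotonicity of chord slopes gives
\begin{equation}\label{eq:chords}
\sup\frac{x_1-x}{S(x)}=\frac1{|h_1|},\qquad \sup\frac{x-x_2}{S(x)}=\frac1{h_2}.
\end{equation}

With an intermediate cap, $\alpha_1<\alpha^*<\alpha_2$ gives $\Af(x_1)=\As(x_2)=0$, so
\[
A(x)=\max\{(r-\beta^*)(x_1-x),\;\alpha^*S(x)+\beta^*(x-x_2)\}.
\]
The first formula follows from \eqref{eq:chords}. Here $0<\beta^*<r<\overline r=\alpha_V|\theta_{s1}|$, and $\alpha^*\le\alpha_V$ by \eqref{eq:F}. Hence $\sigma(w^*)\le M\alpha_V$.

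With a loose cap, \eqref{eq:max} reads
\[
A(x)=\max\{\alpha_VS(x),\;\alpha_Vm-rx\}=\alpha_VS(x)+x\big(-r-\alpha_V\theta(x)\big)^+.
\]
The last term is positive exactly when $\theta(x)<-r/\alpha_V$, and $S>0$ there because $-r/\alpha_V\le\theta_{s1}$. This is the second formula. Finally, $\alpha_Vm-rx=\overline rx_1-rx\le\overline r(x_1-x)$, so \eqref{eq:chords} gives $\sigma(w^*)\le\max\{\alpha_V,\,\overline r/|h_1|\}\le M\alpha_V$.
\end{proof}

\end{document}
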